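\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Mod}{\text{\upshape Mod-}}
\newcommand{\sm}{\wedge}
\newcommand{\he}{\simeq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}

\title{A direct proof of the tilting theorem for differential graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger and Shipley determined when two differential graded algebras have
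Quillen equivalent module categories, and when the equivalence can be
realized through additive model categories.  We give short proofs of both
results.  In each case the required equivalence of rings comes from an
explicit bimodule.  No presentations, localizations or stabilizations of
model categories are constructed, and no $\infty$-categories are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Morita theory of differential graded
algebras (dgas) over $\Z$.  To a dga $A$ one attaches a model category
$\Mod A$ of differential graded modules, its homotopy category $\cD(A)$,
and an Eilenberg--Mac\,Lane ring spectrum $HA$.  Dugger and Shipley
\cite{DS} call two dgas \dfn{topologically equivalent} when their ring
spectra are weakly equivalent.  They found that this relation is strictly
coarser than quasi-isomorphism, and that it governs Quillen equivalences
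between module categories.  Our purpose is to give a simpler proof of the
theorem that makes this precise.

\subsection{The tilting theorem}
By a \dfn{tilting module} over a dga $C$ we will mean a cofibrant $C$-module
which is a compact generator of $\cD(C)$.  (Every $C$-module is fibrant.)
The following is \cite[Theorems 1.4, 1.5 and 7.2]{DS}.

\begin{thm}[Dugger--Shipley]\label{th:main}
For dgas $C$ and $D$ the following hold.
\begin{enumerate}[(a)]
\item A zig-zag of Quillen equivalences joins $\Mod C$ to $\Mod D$ exactly
when $D$ is topologically equivalent to $\Hom_C(P,P)$ for some tilting
module $P$.
\item A zig-zag of Quillen equivalences between additive model categories
joins $\Mod C$ to $\Mod D$ exactly when $D$ is quasi-isomorphic to
$\Hom_C(P,P)$ for some tilting module $P$.
\end{enumerate}
\end{thm}

The difficulty is to extract an equivalence of rings from a zig-zag.  The
intermediate model categories need not be enriched or cofibrantly
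generated, and in (a) they need not even be pointed.

\subsection{Earlier proofs}
In \cite{DS} this difficulty is handled by Propositions 6.1 and 6.3, whose
proofs occupy two further papers \cite{D,DS2}.  There a combinatorial model
category is presented as a localization of a universal pointed or additive
one, and is then replaced by a category of symmetric spectrum objects.  The
resulting enrichments are shown to be independent of all choices.  Finally
they are compared with enrichments over chain complexes, by means of a
theory of adjoint modules.

One can now also deduce (a) by passing to underlying $\infty$-categories,
comparing strict rings and modules with coherent ones, and quoting
\cite[Section 7.1.2]{L}.  That deduction is brief, but the theory it quotes
contains the point at issue, which is that a stable homotopy theory
determines its endomorphism ring spectra.  It does not give (b), because the
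underlying $\infty$-category forgets the $\Z$-linear structure.  The only
earlier proof of (b) known to us is the original one.

\subsection{The method}
We use none of those results.  Two rings are weakly equivalent as soon as
there is a bimodule which, up to homotopy, is free on the same element from
both sides.  It turns out that such bimodules can be written down.

For (a), we compose the zig-zag into one functor $F$ between categories of
module spectra, after which the intermediate categories play no role.  A
standard device makes $F$ simplicial.  If $X_n$ is the free module on a
point in level $n$ and $Y$ is a fibrant model of $FX_0$, the bimodule is
\[ n\mapsto \Map(FX_n,Y), \qquad\text{with a left action of}\qquad
   n\mapsto \Map(\Omega^nY,Y). \]
For (b), we realize the cohomology functor $[X,-]_*$ by a complex $U$ of
sums of representable functors.  If $V$ is any other realization, and a dga
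acts on $V$, the bimodule is the complex of natural transformations from
$U$ to $V$.  The Yoneda lemma computes its homology.

Several ingredients are borrowed.  The bimodule criterion is due to Schwede
and Shipley \cite[A.2.3]{SS3} and is also central in \cite{D}; its dga form
is folklore.  The device for making a functor simplicial goes back to
Waldhausen \cite{W}; see also \cite[Section 6]{RSS} and \cite{B}.  Viewing
modules as functors on free modules is familiar from \cite{MMSS}, and the
ring spectrum displayed above is dual to the usual
$n\mapsto\Map(Y,S^n\sm Y)$.  The complex $U$ is a chain-level analog of the
desuspended frames of \cite{SS2}.  It is built from normalized versions of
the cosimplicial resolutions that also appear in \cite{DS2}.  A related
recovery of negative degrees from connective data occurs in \cite{C}.  We
prove what we need of these ideas.  Apart from elementary model category
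theory, the results quoted in the proof of Theorem~\ref{th:main} are those
listed in (\ref{se:facts}).

\subsection{Organization}
Section~\ref{se:background} contains preliminaries.  The two arguments just
outlined are given in Sections~\ref{se:spectra} and~\ref{se:additive},
which are independent of each other, and Section~\ref{se:tilting} deduces
the theorem.  Section~\ref{se:example} is not part of the proof; it gives a
quick verification of the example from \cite{DS} which separates (a) from
(b).

\subsection{Notation and terminology}
Model categories are as in \cite{Ho}, so factorizations are functorial.  We
write $\cM(X,Y)$ for maps in $\cM$ and $[X,Y]$ for maps in $\Ho\cM$.  The
additive model categories of \cite{DS} have additive underlying categories
and satisfy a further condition on higher homotopies, which holds for
modules over a dga.  We never use that condition, so (b) is true with or
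without it.

Chain complexes are unbounded and homologically graded, and form the
category $\Ch$.  Spectra are symmetric spectra of simplicial sets
\cite{HSS}, with the stable equivalences as weak equivalences, and
$S^n=(S^1)^{\sm n}$.  Modules are right modules.  For dgas or ring spectra,
$A\he A'$ means that there is a zig-zag of ring maps which are weak
equivalences.  An object $P$ of a triangulated category is \dfn{compact} if
$[P,-]$ preserves sums, and is a \dfn{generator} if it lies in no proper
localizing subcategory.

\section{Background on rings and modules}\label{se:background}

We first state the results to be quoted, and then prove two general lemmas.

\subsection{Module categories}\label{se:facts}
For a dga or ring spectrum $A$, the standard model structure on $\Mod A$
has the underlying weak equivalences and fibrations.  It is stable, and $A$
is a compact generator of its homotopy category.  For a ring spectrum it is
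simplicial, with pointed mapping spaces $\Map_A$, and its fibrant objects
are the $\Omega$-spectra.  Call a zig-zag of Quillen equivalences from
$\Mod A$ to $\Mod A'$ \dfn{based} if the derived equivalence takes $A$ to
an object isomorphic to $A'$.

\begin{enumerate}[(1)]
\item A weak equivalence of dgas, or of ring spectra, induces a based
Quillen equivalence of module categories \cite[4.3]{SS1},
\cite[5.4.5]{HSS}.  Every ring spectrum is weakly equivalent to a fibrant
one \cite[5.4.3]{HSS}.

\item For each dga $A$ there is a zig-zag of Quillen equivalences from
$\Mod A$ to $\Mod HA$ \cite[2.15]{S}.  It is based.  Indeed, each step is a
change of rings or is lifted from a weak monoidal Quillen equivalence with
left adjoint $\lambda$.  By adjunction the lift sends the free module on
the unit $\mathbf 1$ to the free module on $\lambda\mathbf 1\he\mathbf 1$.

\item Modules over a ring spectrum have a second simplicial model
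structure, the \dfn{injective} one, with the same weak equivalences and
with the monomorphisms as cofibrations \cite[5.0.1, 5.0.2]{HKRS}.  In
particular, all its objects are cofibrant.

\item Let $S^{-n}$ be the free symmetric spectrum on $S^0$ in level $n$.
Then $S^{-n}\sm-$ preserves monomorphisms and weak equivalences
\cite[Section 5.3]{HSS}.  A map of spectra which is bijective on all
homotopy groups of all levels is a weak equivalence \cite[3.1.11]{HSS}.
\end{enumerate}

\begin{lemma}\label{le:zigzag}
The derived equivalence of a zig-zag of Quillen equivalences from $\cM$ to
$\cN$ is induced by a functor $F\colon\cM\to\cN$ which preserves weak
equivalences and homotopy pushout squares.
\end{lemma}

\begin{proof}
It is enough to treat one Quillen equivalence $(L,G)$, in both directions.
Let $Q$ and $\Phi$ be cofibrant and fibrant replacement functors.  Both
$LQ$ and $G\Phi$ preserve weak equivalences.  The functor $LQ$ preserves
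homotopy pushouts, and it also reflects them because it reflects weak
equivalences.  The natural weak equivalences
$LQG\Phi\to\Phi\leftarrow\mathrm{id}$ then show that $G\Phi$ preserves them.
\end{proof}

\begin{lemma}\label{le:bimodule}
Let $A$ and $T$ be two dgas, or two ring spectra.  Let $B$ be an
$A$-$T$-bimodule and $u$ a $0$-cycle of $B$, respectively a vertex of $B_0$.
If $a\mapsto au$ and $t\mapsto ut$ are weak equivalences
$A\to B\leftarrow T$, then $A\he T$.
\end{lemma}

\begin{proof}
For dgas, the groups $A_k\oplus T_k\oplus B_{k+1}$ form a dga under
\begin{align*}
d(a,t,b)&=(da,\ dt,\ au-ut-db),\\
(a,t,b)(a',t',b')&=(aa',\ tt',\ bt'+(-1)^{|a|}ab').
\end{align*}
Its projections to $A$ and $T$ are surjective dga maps.  Their kernels are
shifted cones of the two given quasi-isomorphisms, and so are acyclic.

For ring spectra, factor $(u,1)\colon T\vee B\to B$ as a monomorphism of
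$T$-modules followed by a weak equivalence, and let $Z$ be an injectively
fibrant replacement of the middle term.  Both $T$ and $B$ embed in $Z$ by
weak equivalences; call the second embedding $j$.  The function spectrum
$\Hom_T(-,Z)$ has levels $\Map_T(S^{-n}\sm-,Z)$.  By (3) and (4) it takes
monomorphisms to level fibrations and weak equivalences to level
equivalences.  Let $A'$ be the pullback of
\[ A\xrightarrow{\ a\mapsto j\circ a\ }\Hom_T(B,Z)
   \xleftarrow{\ f\mapsto f\circ j\ }\Hom_T(Z,Z). \]
This is a subring of $A\times\Hom_T(Z,Z)$, since $ja=fj$ and $ja'=f'j$ imply
$jaa'=ff'j$.  The right-hand map is a level trivial fibration.  The
left-hand map is a weak equivalence, because its composite with the level
equivalence $u^*\colon\Hom_T(B,Z)\to Z$ is $a\mapsto j(au)$.  Hence
$A\he A'\he\Hom_T(Z,Z)$.  The same argument, with $(T,T,1)$ in place of
$(A,B,u)$, gives $T\he\Hom_T(Z,Z)$.
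\end{proof}

\section{Recovering a ring spectrum from its modules}\label{se:spectra}

The goal of this section is the following result.

\begin{prop}\label{pr:spectra}
If $T$ and $R$ are ring spectra and there is a based zig-zag of Quillen
equivalences from $\Mod T$ to $\Mod R$, then $T\he R$.
\end{prop}

\subsection{An endomorphism ring spectrum}\label{se:E}
In the formulas below, elements are simplices of a common dimension.  Let
$Z$ be a $T$-module, and let $\Omega^nZ$ be the module of pointed maps
$S^n\to Z$, formed levelwise.  Put
\[ \cE(Z)_n=\Map_T(\Omega^nZ,Z). \]
For $f\in\cE(Z)_n$, $g\in\cE(Z)_m$, $\gamma\in\Sigma_n$ and $s\in S^n$,
define a symmetric group action, a unit $\iota\colon S^n\to\cE(Z)_n$ and a
product by
\[ (\gamma f)(\omega)=f(\omega\circ\gamma),\qquad
   \iota(s)(\omega)=\omega(s),\qquad
   (fg)(\omega)=f\bigl(s\mapsto g(\omega(s,-))\bigr). \]
The product is associative and $\Sigma_n\times\Sigma_m$-equivariant, and
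$\iota$ is equivariant, multiplicative and unital.  For $t\in S^m$ the
elements $f\iota(t)$ and $\iota(t)f$ send $\omega$ to $f(\omega(-,t))$ and
$f(\omega(t,-))$, so they differ by the block transposition.  These are the
axioms for $\cE(Z)$ to be a symmetric ring spectrum.

Write $(s,z)\mapsto sz$ for the structure map $S^n\sm Z_m\to Z_{n+m}$.  Then
$s\mapsto sz$ is an element of $(\Omega^nZ)_{n+m}$, and we set
\[ f\cdot z=f(s\mapsto sz)\in Z_{n+m}. \]
This pairing is equivariant and commutes with the right action of $T$,
because $f$ is a map of $T$-modules.  We have $\iota(s)\cdot z=sz$, and
since $g$ is a map of spectra,
\[ f\cdot(g\cdot z)=f\bigl(s\mapsto g(t\mapsto stz)\bigr)=(fg)\cdot z. \]
Thus \emph{every $T$-module $Z$ is an $\cE(Z)$-$T$-bimodule}.

\begin{lemma}\label{le:simplicial}
Suppose $F\colon\Mod T\to\Mod R$ preserves weak equivalences and $F(*)$ is
weakly contractible.  Then there is a natural weak equivalence from $F$ to
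a simplicial functor $F''$ with $F''(*)=*$.
\end{lemma}

\begin{proof}
Let $F'X$ be the diagonal of the simplicial $R$-module
$[k]\mapsto F(X^{\Delta^k})$.  The maps $X\to X^{\Delta^k}$ are levelwise
homotopy equivalences, so each $FX\to F(X^{\Delta^k})$ is a weak
equivalence.  In the injective model structure every simplicial object is
Reedy cofibrant and its realization is its diagonal.  Therefore $FX\to F'X$
is a weak equivalence.

A $k$-simplex $f\colon X\sm\Delta^k_+\to X'$ of $\Map_T(X,X')$ gives a map
$f^\sharp\colon X^{\Delta^k}\to X'^{\Delta^k}$ by
$f^\sharp(\omega)(s)=f(\omega(s),s)$.  The $k$-simplices of $F'X$ are those
of $F(X^{\Delta^k})$, and we let $f$ act on them by $F(f^\sharp)$.  As
$f\mapsto f^\sharp$ respects identities, composition and simplicial
operators, this makes $F'$ a simplicial functor.  Finally, $F'(*)\to F'X$
is a split monomorphism with weakly contractible source, so we may take
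$F''X=F'X/F'(*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:spectra}]
By (1) we may assume that $T$ and $R$ are fibrant.  By
Lemmas~\ref{le:zigzag} and~\ref{le:simplicial}, the derived equivalence is
induced by a pointed simplicial functor $F\colon\Mod T\to\Mod R$ which
preserves weak equivalences and homotopy pushouts.  Its assembly map
\[ \sigma\colon K\sm FX\to F(K\sm X) \]
is a weak equivalence when $K$ is $*$, $S^0$ or $\Delta^1$.  So it is one
for the homotopy pushout $S^1=\Delta^1/S^0$, and by iteration for each
$S^n$.

Let $Y$ be an injectively fibrant replacement of the $R$-module $R$.  Since
the zig-zag is based, there is a weak equivalence $u\colon FT\to Y$.

Let $X_n=S^{-n}\sm T$.  This module is cofibrant in the standard structure,
$X_0=T$, and $\Map_T(X_n,Z)=Z_n$ for every $T$-module $Z$.  By the Yoneda
lemma, the action of $\Sigma_n$ on $Z_n$ and the action
$Z_n\sm T_m\to Z_{n+m}$ are given by precomposition, through maps
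\[ \Sigma_n\to\Map_T(X_n,X_n),\qquad T_m\to\Map_T(X_{n+m},X_n). \]
The module axioms become identities between composites of these maps, and
$F$ preserves such identities.  So for each $R$-module $N$ the spaces
\[ B(N)_n=\Map_R(FX_n,N) \]
form a $T$-module.  The functor $B$ is pointed simplicial and commutes with
cotensors, in particular with $\Omega^n$.  It therefore induces a ring map
$\cE(Y)\to\cE(B(Y))$, and by (\ref{se:E}) this makes $B(Y)$ an
$\cE(Y)$-$T$-bimodule.  We check that $u\in B(Y)_0$ satisfies the
hypotheses of Lemma~\ref{le:bimodule}.

In level $n$, the map $T\to B(Y)$ sends $t\in T_n=\Map_T(X_n,T)$ to
$u\circ Ft$.  On $\pi_k$ this is
\[ [S^k\sm X_n,T]\xrightarrow{\ F\ }[F(S^k\sm X_n),FT]
   \xrightarrow{\ u_*\sigma^*\ }[S^k\sm FX_n,Y], \]
a composite of bijections.  By (4), $T\to B(Y)$ is a weak equivalence.

In level $n$, the map $\cE(Y)\to B(Y)$ is precomposition with the map
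$c_n\colon FX_n\to\Omega^nY$ adjoint to
\[ S^n\sm FX_n\xrightarrow{\ \sigma\ }F(S^n\sm X_n)
   \xrightarrow{\ F\epsilon\ }FT\xrightarrow{\ u\ }Y, \]
where $\epsilon$ is adjoint to the unit $S^n\to T_n$.  The map $\epsilon$ is
a weak equivalence, because $\Map_T(\epsilon,Z)$ is the weak equivalence
$Z_0\to\Omega^nZ_n$ for each fibrant $Z$.  So the displayed composite is a
weak equivalence, and by stability so is $c_n$.  Since $Y$ is injectively
fibrant, $\cE(Y)\to B(Y)$ is a level equivalence.

We conclude that $T\he\cE(Y)$.  Applied to the identity functor of
$\Mod R$, the same argument gives $R\he\cE(Y)$.
\end{proof}

\section{Endomorphism dgas in additive model categories}\label{se:additive}

In this section $\cM$ is a stable model category whose underlying category
is additive.  We attach a dga to each fibrant object of $\cM$, and show that
it is unique and is preserved by Quillen equivalences.

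\subsection{Exact functors}
Let $\cM^f$ be the full subcategory of fibrant objects.  For $Y\in\cM^f$,
factor $0\to Y$ functorially as a trivial cofibration followed by a
fibration $JY\to Y$, and let $\Omega Y$ be the kernel of this fibration.
Then $\Omega$ induces the loop functor on $\Ho\cM$, which is an equivalence.

An additive functor $V\colon\cM^f\to\Ch$ is \dfn{homotopical} if it sends
weak equivalences to quasi-isomorphisms.  In that case
$V(\Omega Y)\to V(JY)\to V(Y)$ has zero composite and acyclic middle term.
So there is a natural map
\[ \delta\colon H_kV(\Omega Y)\to H_{k+1}V(Y): \]
write the image of a cycle in $V(JY)$ as $dy$, and push $y$ into $V(Y)$.
Call $V$ \dfn{exact} if it is homotopical and $\delta$ is always an
isomorphism.

Let $\Nat(U,V)$ be the complex of natural transformations of graded groups
from $U$ to $V$, with the usual differential.  Its cycles commute with
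$\delta$ up to sign.  In our applications each $U_k$ is a countable sum of
representable functors, so these transformations form a set.

\begin{defn}
Let $X\in\cM^f$.  An exact functor $V$ with a class $v\in H_0V(X)$
\dfn{represents} $X$ if $f\mapsto f_*v$ is a bijection $[X,Y]\to H_0V(Y)$
for all $Y\in\cM^f$.  A dga $D$ is an \dfn{endomorphism dga} for $X$ if
there is such a pair in which $V$ takes values in $\Mod D$ and
$a\mapsto va$ is an isomorphism $H_*D\to H_*V(X)$.
\end{defn}

This notion depends only on the isomorphism class of $X$ in $\Ho\cM$.  If
$P$ is a cofibrant module over a dga $C$, then the functor $\Hom_C(P,-)$
and the class of $1_P$ exhibit $\Hom_C(P,P)$ as an endomorphism dga for $P$.

\subsection{Resolutions}
Let $A\in\cM$ be cofibrant and fibrant.  Starting from $A^0=K^0=A$, factor
$K^i\to0$ as a cofibration $K^i\to A^{i+1}$ followed by a trivial
fibration, and let $K^{i+1}$ be the cokernel of the cofibration.  For $i>0$
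the object $A^i$ is cofibrant, fibrant and weakly equivalent to $0$.  The
composites $A^i\to K^i\to A^{i+1}$ make
\[ W_A(Y)_i=\cM(A^i,Y)\qquad(i\geq0) \]
into a chain complex, whose group of $i$-cycles is $\cM(K^i,Y)$.

\begin{lemma}\label{le:W}
\mbox{}
\begin{enumerate}[(a)]
\item $W_A$ is homotopical, $H_0W_A(Y)=[A,Y]$, and
$\delta\colon H_kW_A(\Omega Y)\to H_{k+1}W_A(Y)$ is an isomorphism for
$k\geq0$.
\item If $V$ is homotopical, evaluation at $1_A$ is a quasi-isomorphism
$\Nat(W_A,V)\to V(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $W_A$ preserves kernels.  By lifting, it sends fibrations to
maps which are onto in positive degrees, and trivial fibrations to maps
which are onto in all degrees.  If $N\to0$ is a trivial fibration then
$W_A(N)$ is acyclic, since every map $K^i\to N$ extends over $A^{i+1}$.  So
$W_A$ sends trivial fibrations to quasi-isomorphisms, and it is homotopical
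by Ken Brown's lemma.  The sequence
\[ 0\to W_A(\Omega Y)\to W_A(JY)\to W_A(Y) \]
is exact and its last map is onto in positive degrees, which gives the
claim about $\delta$.  If $i\colon A\to A^1$ is the chosen cofibration, then
$(a,b)\mapsto(a+b,ib)$ makes $A\oplus A^1$ a cylinder for $A$.  Two maps
$A\to Y$ are therefore homotopic exactly when their difference extends over
$A^1$.  This proves (a).

The complex $\Nat(W_A,V)$ is the limit of the tower $\Nat(W_A^{\leq r},V)$,
where $W_A^{\leq r}$ is the subcomplex in degrees at most $r$.  By the
Yoneda lemma the bottom term is $V(A)$, and the $r$th map is onto with
kernel a shift of $V(A^r)$.  These kernels are acyclic, and (b) follows.
\end{proof}

\begin{lemma}\label{le:U}
Each cofibrant and fibrant $X$ is represented by a pair $(U,[u])$ with the
following property: for every exact $V$, evaluation at the cycle $u$ is a
quasi-isomorphism $\Nat(U,V)\to V(X)$.
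\end{lemma}

\begin{proof}
Let $A_0=X$, and choose trivial fibrations $j_n\colon A_{n+1}\to\Omega A_n$
with $A_{n+1}$ cofibrant.  Let $W_n$ be $W_{A_n}$, shifted so as to begin in
degree $-n$, and let $1_n\in W_n(A_n)$ be the identity map.  We may regard
$j_n$ as a cycle of degree $-n-1$ in $W_{n+1}(\Omega A_n)$.  By
Lemma~\ref{le:W}(b) there is a natural chain map
\[ t_n\colon W_n\to W_{n+1}\qquad\text{with}\qquad[t_n(1_n)]=\delta[j_n]. \]
Let $U$ be the mapping telescope of the $t_n$, that is, the cone of $1-t$ on
$\bigoplus W_n$.  Let $u$ be the image of $1_0$.

On $H_{-n}W_n(Y)=[A_n,Y]$, naturality shows that $t_n$ is
$f\mapsto\delta(\Omega f\circ j_n)$.  This is a bijection, by stability and
Lemma~\ref{le:W}(a).  Since $t_n$ commutes with $\delta$, the same lemma
shows inductively that $t_n$ is an isomorphism on $H_k$ for all $k\geq-n$.
Hence $H_kU=H_kW_n$ for $k\geq -n$.  It follows that $U$ is exact and that
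$(U,[u])$ represents $X$.

Now let $V$ be exact.  For a cycle $\varphi\in\Nat(W_{n+1},V)$ we have
\[ [\varphi t_n(1_n)]=\pm\,\delta\,(j_n)_*[\varphi(1_{n+1})]. \]
Both $\delta$ and $(j_n)_*$ are isomorphisms for $V$.  So by
Lemma~\ref{le:W}(b), every map in the tower $\Nat(W_n,V)$ is a
quasi-isomorphism.  The homotopy limit of this tower is $\Nat(U,V)$, and
therefore both maps $\Nat(U,V)\to\Nat(W_0,V)\to V(X)$ are
quasi-isomorphisms.
\end{proof}

\begin{prop}\label{pr:additive}
\mbox{}
\begin{enumerate}[(a)]
\item Every $X\in\cM^f$ has an endomorphism dga, and any two are
quasi-isomorphic.
\item Let $G\colon\cN\to\cN'$ be the right adjoint of a Quillen equivalence
between model categories with additive underlying categories.  If one of
them is stable then so is the other, and for $Y\in\cN^f$ the endomorphism
dgas of $Y$ and $GY$ are quasi-isomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
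For (a) we may assume $X$ is cofibrant.  Take $(U,u)$ from
Lemma~\ref{le:U} and put $E=\Nat(U,U)^{op}$.  Then $U$ takes values in
$\Mod E$, and the lemma with $V=U$ says that $E$ is an endomorphism dga for
$X$.

Let $D$ be another one, exhibited by $(V,v)$.  Then $B=\Nat(U,V)$ is an
$E$-$D$-bimodule, and evaluation $B\to V(X)$ is a quasi-isomorphism.  Choose
a $0$-cycle $\varphi\in B$ with $[\varphi(u)]=v$.  As both pairs represent
$X$, the map $\varphi\colon U\to V$ is an isomorphism on $H_0$ at every
object.  By exactness and stability it is an isomorphism on every $H_k$.
Acting on $\varphi$ gives maps $E\to B\leftarrow D$, whose composites with
evaluation are $e\mapsto\varphi(e(u))$ and $a\mapsto\varphi(u)a$.  Both are
quasi-isomorphisms, so $E\he D$ by Lemma~\ref{le:bimodule}.

For (b), note that $G$ is additive because it preserves products.  For
fibrant $N$, lifting gives a map $JGN\to GJN$ over $GN$.  This is a weak
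equivalence between fibrations over $GN$, so it induces a weak equivalence
of kernels $\Omega GN\to G\Omega N$.  This is the usual comparison by which
the derived functor of $G$ commutes with $\Omega$, and it gives the claim
about stability.  It also shows that $VG$ is exact whenever $V$ is.  Since
$[Y,N]\cong[GY,GN]$, if $(V,v)$ exhibits an endomorphism dga for $GY$ then
$(VG,v)$ exhibits the same dga for $Y$.  Now apply (a).
\end{proof}

\section{Proof of the tilting theorem}\label{se:tilting}

The last ingredient is the classical Morita equivalence of Keller \cite{K},
whose short proof we recall.

\begin{lemma}\label{le:morita}
Let $P$ be a tilting module over $C$ and let $E=\Hom_C(P,P)$.  Then
$-\otimes_EP\colon\Mod E\to\Mod C$ is a Quillen equivalence taking $E$ to
$P$.
\end{lemma}

\begin{proof}
The right adjoint $\Hom_C(P,-)$ preserves surjections and
quasi-isomorphisms because $P$ is cofibrant.  Its derived functor preserves
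sums because $P$ is compact.  So the objects at which the derived unit and
counit are invertible form localizing subcategories.  These contain the
generators $E$ and $P$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $P$ is a tilting module, and put $E=\Hom_C(P,P)$.  If
$D\he E$, then (1) and Lemma~\ref{le:morita} join $\Mod D$ to $\Mod C$
through categories of modules over dgas, all of which are additive.  If only
$HD\he HE$, then (1), (2) and Lemma~\ref{le:morita} give zig-zags joining
the successive terms of
\[ \Mod D,\quad\Mod HD,\quad\Mod HE,\quad\Mod E,\quad\Mod C. \]

Conversely, suppose we have a zig-zag from $\Mod D$ to $\Mod C$.  Let $P$ be
a cofibrant representative of the image of $D$, and again put
$E=\Hom_C(P,P)$.  The equivalence $\cD(D)\to\cD(C)$ preserves sums, and by
Lemma~\ref{le:zigzag} it preserves cofiber sequences.  So it preserves
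compact generators, and $P$ is a tilting module.

Appending Lemma~\ref{le:morita} to the given zig-zag yields a based zig-zag
from $\Mod D$ to $\Mod E$.  By (2) this extends to a based zig-zag from
$\Mod HD$ to $\Mod HE$.  Proposition~\ref{pr:spectra} gives $HD\he HE$,
which proves (a).

If the given zig-zag is additive, apply Proposition~\ref{pr:additive}(b) to
each of its steps.  The objects $D\in\Mod D$ and $P\in\Mod C$ then have
quasi-isomorphic endomorphism dgas.  These are $D$ and $E$, which proves
(b).
\end{proof}

\section{An example}\label{se:example}

Let $C=\Z[e;de=2]/(e^4)$ and $D=\Lambda_{\F_2}(g)$, where $|e|=1$, $|g|=2$
and $dg=0$.  Dugger and Shipley proved that these dgas are topologically
equivalent but not quasi-isomorphic, and that they separate the two parts of
Theorem~\ref{th:main}.  We verify this without $k$-invariants or topological
Hochschild cohomology.  The ideas come from \cite[Example 5.6]{DS}, where
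Dwyer is credited, and from \cite[Section 8]{DS}.

Let $B$ be a dga with $H_1B=0$ and $2=0$ in $H_0B$.  Choose $x\in B_1$ with
$dx=2$, and set $q(B)=[x^2]\in H_2B$.  Any other choice has the form $x+dy$,
and
\[ (x+dy)^2-x^2=d(yx-xy+y\,dy). \]
So $q$ is well defined and natural.  It vanishes for an $\F_2$-dga, where
one can take $x=0$, while $q(C)\neq0$.  Thus $C$ is not quasi-isomorphic to
$D$, nor to $\Hom_D(P,P)$ for any $P$.  By Theorem~\ref{th:main}(b), no
additive zig-zag joins $\Mod C$ to $\Mod D$.

Suppose now that the homology of $B$ vanishes in negative degrees and is
$\F_2,0,\F_2$ in degrees $0,1,2$.  Passing to the connective cover, we may
assume $B$ is non-negatively graded.  If $q(B)\neq0$, the free dga
$\Z\langle e;de=2\rangle$ maps to both $B$ and $C$ by isomorphisms on
$H_{\leq2}$.  If $q(B)=0$, the free dga
$\Z\langle e,g,f;de=2,dg=0,df=e^2\rangle$ maps in this way to both $B$ and
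$D$.  So the second Postnikov section $B/(B_{>2}+dB_3)$ is quasi-isomorphic
to $C$ in the first case and to $D$ in the second.

The derived smash product $H\Z\sm H\F_2$ is an $H\Z$-algebra through either
factor.  The homotopy theories of dgas and $H\Z$-algebras are equivalent,
compatibly with derived tensor products \cite[Theorem 1.1 and Section 2]{S}.
So the left and right structures come from dgas $B_l$ and $B_r$ with
$HB_l\he HB_r$.  Their homology is the mod $2$ homology of $H\Z$, which
begins $\F_2,0,\F_2$.

There is a map $\F_2\to B_r$ in the homotopy category of dgas, so
$q(B_r)=0$.  Take $B_l$ to be cofibrant.  Then $H_*(B_l/2)$ is the dual
Steenrod algebra $\pi_*(H\F_2\sm H\F_2)$, which is a polynomial ring
\cite{M}.  The class of $x$ in this ring has Bockstein $1$, so it is nonzero
and has nonzero square.  Hence $q(B_l)\neq0$.  It follows that $HC$ and $HD$
are both second Postnikov sections of $H\Z\sm H\F_2$.  Postnikov sections of
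a connective ring spectrum are unique up to weak equivalence
\cite[Section 2]{DS3}, so $HC\he HD$.  By Theorem~\ref{th:main}(a), $\Mod C$
and $\Mod D$ are Quillen equivalent.

\end{document}
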